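\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{subproof}[1]
  {\par\noindent\textbf{Proof of Claim~\ref{#1}.} }{\hfill$\Box$\par\medskip}

\title{\bfseries Maximal cliques and perfect divisibility of\\
even-hole-free graphs with no wheel-cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{wheel-cap} consists of a hole $H$ and two further vertices, not
adjacent to each other, of which one is adjacent to all of $H$ and the other
to exactly two consecutive vertices of $H$. Chudnovsky and Seymour showed
that every even-hole-free graph has a vertex whose neighborhood is the union
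of two cliques. We strengthen their theorem: this vertex can be chosen so
that it lies in at most two maximal cliques, or lies on the hole of a
wheel-cap. It follows that every
$\{\text{wheel-cap},\text{even hole}\}$-free graph has a chordal induced
subgraph meeting all its maximal cliques. For this class, which properly
contains the $\{\text{cap},\text{even hole}\}$-free graphs, this proves
Ho\`ang's conjecture that even-hole-free graphs are perfectly divisible.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple and, unless they arise by deleting
vertices, nonempty. We write $\chi(G)$ and $\omega(G)$ for the chromatic
number and the clique number of $G$. For a family $\mathcal F$ of graphs, $G$
is \emph{$\mathcal F$-free} if no induced subgraph of $G$ is isomorphic to a
member of $\mathcal F$. For $X\subseteq V(G)$, let $N(X)$ be the set of
vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$.

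A \emph{hole} is a chordless cycle on at least four vertices. Graphs without
holes are called \emph{chordal}, and they are perfect~\cite{Dirac}. When only
even holes are excluded, the basic structural result concerns
\emph{bisimplicial} vertices, those whose neighborhood is the union of two
cliques. Chudnovsky and Seymour~\cite{CS} proved that every even-hole-free
graph $G$ has such a vertex, and hence that $\chi(G)\le 2\omega(G)-1$.

Stronger conclusions have been obtained in subclasses. A \emph{cap} is a hole
together with one more vertex whose neighbors on the hole are two consecutive
vertices. For $\{\text{cap},\text{even hole}\}$-free graphs, Chen, Xu, and
Xu~\cite{CXX} obtained the bound $\lceil\frac54\omega\rceil$. Liu, Sun, and
Wang~\cite{LSW} determined the optimal bound when short odd holes are also
excluded; see also Deng and Zhu~\cite{DZ}. Excluding caps is a severe
restriction: up to clique cutsets and universal vertices, the graphs that
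remain are clique blowups of triangle-free graphs~\cite{CSHV}.

Another way to compare a class with the perfect graphs was introduced by
Ho\`ang~\cite{Hoang18}. A graph is \emph{perfectly divisible} if each of its
induced subgraphs $H$ with an edge has a partition $(T,R)$ of its vertex set
such that $H[T]$ is perfect and $\omega(H[R])<\omega(H)$.

\begin{conjecture}[Ho\`ang~\cite{Hoang26}]\label{conj}
Every even-hole-free graph is perfectly divisible.
\end{conjecture}

Chen, Maniya, Wu, and Yu~\cite{CMWY} verified Conjecture~\ref{conj} for
bull-free graphs, and Chen, Lan, and Zhong~\cite{CLZ} proved Ho\`ang's related
conjecture that even-hole-free graphs are $3$-divisible. Ho\`ang also
conjectured that a minimal graph that is not perfectly divisible has no
bisimplicial vertex, which would have implied Conjecture~\ref{conj}. This was
refuted by L.~Chen~\cite{Chen}. The bisimplicial vertex in his examples has a
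four-vertex path as its neighborhood, so it lies in three maximal cliques. In
general a bisimplicial vertex can lie in arbitrarily many.

Our main result identifies the one configuration that can get in the way of
finding a vertex in at most two maximal cliques. A \emph{wheel-cap} is a graph
consisting of a hole $H$ and two nonadjacent vertices $b,c\notin V(H)$, where
$b$ is adjacent to every vertex of $H$ and $c$ is adjacent to exactly two
consecutive vertices of $H$. We call $H$ \emph{the hole} of the wheel-cap.
Wheel-caps in a graph are always meant to be induced.

\begin{theorem}\label{thm:main}
Let $G$ be an even-hole-free graph, let $K$ be a clique of $G$ with
$|K|\le2$, and let $X$ be a component of $G-N[K]$. Then $X$ contains a
bisimplicial vertex of $G$ that lies in at most two maximal cliques of $G$ or
lies on the hole of a wheel-cap. Moreover, the second outcome cannot be
omitted, even when $|K|=1$.
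\end{theorem}

\begin{theorem}\label{thm:div}
Let $G$ be a $\{\text{wheel-cap},\text{even hole}\}$-free graph. Then some
$T\subseteq V(G)$ meets every maximal clique of $G$ and induces a chordal
graph. In particular, $G$ is perfectly divisible.
\end{theorem}

An odd wheel-cap contains a cap, a bull, a diamond, and a vertex complete to
a hole. So Theorem~\ref{thm:div} covers all even-hole-free graphs that are
cap-free, bull-free, or diamond-free, and all those whose vertex neighborhoods
are chordal. Since $T$ does not depend on a choice of positive vertex weights,
the theorem also gives the weighted form of perfect divisibility.

Theorem~\ref{thm:main} has two further consequences. Let $\beta(G)$ be the
largest $t\ge 0$ such that the neighborhood of some vertex contains two
disjoint cliques of size $t$ with no edges between them. Clearly
$\beta(G)\le\omega(G)-1$.

\begin{corollary}\label{cor}
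Let $G$ be a $\{\text{wheel-cap},\text{even hole}\}$-free graph on $n$
vertices. Then $G$ has fewer than $2n$ maximal cliques, and
$\chi(G)\le\omega(G)+\beta(G)$.
\end{corollary}

For comparison, da Silva and Vu\v{s}kovi\'c~\cite{dSV} bounded the number of
maximal cliques of an even-hole-free graph with $m$ edges by $n+2m$.

These results fall short of the two main questions in the area. They do not
lower the bound $2\omega-1$ for all even-hole-free graphs, and they leave
Conjecture~\ref{conj} open for graphs that contain a wheel-cap.

Section~\ref{sec:prelim} states the one structural theorem that we use.
Section~\ref{sec:paths} proves two parity lemmas on paths between the
neighbors of a bisimplicial vertex. The theorems and the corollary are proved
in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We identify a set of vertices with the subgraph it induces. A set $X$ is
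\emph{complete} (\emph{anticomplete}) to a disjoint set $Y$ if all (none) of
the possible edges between them are present. The \emph{length} of a path is
its number of edges. A path \emph{through} $D$ is an induced path whose
interior lies in $D$. Two nonadjacent vertices that have neighbors in a
connected set $D$ are joined by a path through $D$.

We often use the fact that, in an even-hole-free graph, the common neighbors
of two nonadjacent vertices are pairwise adjacent. The next result is the
rooted form of the bisimplicial vertex theorem. The clique $K$ may be empty.

\begin{lemma}[Chudnovsky--Seymour {\cite[1.2]{CS}}]\label{lem:CS}
Let $G$ be even-hole-free, and let $K$ be a clique of $G$ with $|K|\le2$. If
$V(G)\setminus N[K]$ is nonempty, then it contains a bisimplicial vertex
of $G$.
\end{lemma}

The following observation describes a bisimplicial vertex that lies in too
many maximal cliques.

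\begin{lemma}\label{lem:P4}
Let $v$ be a vertex of a graph $G$, and let $N(v)$ be the union of disjoint
cliques $A$ and $B$. If $v$ lies in at least three maximal cliques, then there
are adjacent vertices $a\in A$ and $b\in B$ such that $A\setminus N[b]$ and
$B\setminus N[a]$ are nonempty.
\end{lemma}

\begin{proof}
Let $A_0$ be the set of vertices of $A$ with a non-neighbor in $B$, and define
$B_0\subseteq B$ in the same way. If the conclusion fails, then $A_0$ is
anticomplete to $B_0$. Every clique containing $v$ then lies in
$N[v]\setminus A_0$ or in $N[v]\setminus B_0$. Both sets are cliques, so $v$
lies in at most two maximal cliques.
\end{proof}

\section{Paths around a bisimplicial vertex}\label{sec:paths}

Throughout this section, $G$ is even-hole-free and $v$ is a vertex whose
neighborhood is the union of disjoint cliques $A$ and $B$. We fix adjacent
vertices $a\in A$ and $b\in B$ such that
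\[
A'=A\setminus N[b]\qquad\text{and}\qquad B'=B\setminus N[a]
\]
are nonempty. An edge $a'b'$ with $a'\in A'$ and $b'\in B'$ would give the
$4$-hole $a'abb'a'$, so $A'$ is anticomplete to $B'$. Note that
$N[v]\subseteq N[\{a,b\}]$.

An \emph{outer path} is a path through $G-N[v]$ whose ends are nonadjacent
neighbors of $v$. Together with $v$ it forms a hole, so
\begin{equation}\label{eq:odd}
\text{every outer path has odd length.}
\end{equation}
An outer path from $A'$ to $B'$ is \emph{$b$-avoiding} if $b$ has no neighbor
in its interior. We define \emph{$a$-avoiding} in the same way. Both lemmas
below remain true when $(A,a)$ and $(B,b)$ are exchanged.

Let $Q$ be an outer path from $a$ to a vertex of $B'$. A \emph{sector} of $Q$
is a subpath of length at least two whose ends are adjacent to $b$ and whose
internal vertices are not. A sector forms a hole with $b$, so its length is at
least three. Since $b$ is adjacent to both ends of $Q$, every non-neighbor of
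$b$ on $Q$ is internal to a sector. The first lemma shows when $N[b]$
separates $A'$ from the sectors.

\begin{lemma}\label{lem:sector}
Let $Q$ be an outer path from $a$ to some $b'\in B'$. If a component of
$G-N[b]$ meets both $A'$ and $V(Q)$, then there is a $b$-avoiding path.
\end{lemma}

\begin{proof}
Write $Q=q_0\ldots q_m$, where $q_0=a$ and $q_m=b'$. Take a shortest path in
$G-N[b]$ from $A'$ to $V(Q)$, and let $a'\in A'$ be its first vertex. Since
$N[v]\setminus N[b]=A'$, its other vertices lie in $G-N[\{v,b\}]$. Call a
component of $G-N[\{v,b\}]$ \emph{relevant} if it meets $Q$ and contains a
neighbor of $a'$. We have just seen that one exists. If $b'$ has a neighbor in
a relevant component, then a path from $a'$ to $b'$ through that component is
$b$-avoiding. So assume that $b'$ has no such neighbor.

The \emph{terminals} of a relevant component $D$ are the vertices of
$V(Q)\cap N(D)$. They are adjacent to $b$ and different from $b'$. The set $D$
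contains the interior of a sector, whose ends are terminals of $D$.

Let $y\ne a$ be a terminal of $D$. Then $y\notin N[v]$, and $y$ is not
adjacent to $a'$, since otherwise $a'ybva'$ is a $4$-hole. Appending $b$ to a
path from $a'$ to $y$ through $D$ gives an outer path. By \eqref{eq:odd},
\begin{equation}\label{eq:even}
\text{every path through $D$ from $a'$ to a terminal $y\neq a$ of $D$ is even.}
\end{equation}

We next show that there is only one relevant component. Suppose that $D$ and
$D'$ are distinct and relevant. By \eqref{eq:even}, a common terminal other
than $a$ would give an even hole, so there is none. Let $y\ne a$ and
$y'\ne a$ be terminals of $D$ and $D'$, respectively. Then $y$ has no neighbor
in $D'$, and $y'$ has none in $D$. If $y$ and $y'$ were nonadjacent, the even
paths from $a'$ to $y$ and to $y'$ would form an even hole with $b$. So $y$
and $y'$ are adjacent. Now choose a sector with interior in $D$ and a sector
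with interior in $D'$. At most one of them has $a$ as an end, so we may assume
that the first does not. An end of the second other than $a$ is then adjacent
to both ends of the first. This is impossible, because $Q$ is induced and
sectors have length at least three.

Let $D$ be the unique relevant component. Then $a'$ has no neighbor on $Q$
outside $D\cup\{a\}$. Indeed, such a neighbor is not $b'$, it is not adjacent
to $b$ because there is no $4$-hole, and so it would lie in a second relevant
component. Let $q_s$ and $q_t$ be the first and last terminals of $D$. Then
$t\ge s+3$, and all vertices of $V(Q)\cap D$ lie between $q_s$ and $q_t$.

A path from $a'$ to $q_t$ through $D$, followed by $q_t\ldots q_m$, is an
outer path. So $m-t$ is odd by \eqref{eq:odd} and \eqref{eq:even}. A path $R$
from $q_s$ to $q_t$ through $D$ forms a hole with $b$, so $R$ is odd. The
union of $q_0\ldots q_s$, $R$, and $q_t\ldots q_m$ is also an outer path, and
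therefore $s$ is odd. In particular $s>0$, and $a$ has no neighbor in $D$. But
now $q_0\ldots q_s$, an even path from $q_s$ to $a'$ through $D$, and the edge
$a'a$ form an even hole, a contradiction.
\end{proof}

The second lemma restricts the attachments at the far end of a $b$-avoiding
path.

\begin{lemma}\label{lem:end}
If there is a $b$-avoiding path, then $G-N[\{a,b\}]$ has a component $W$ such
that
\begin{enumerate}
\item[\rm(i)] $N(W)$ meets $B'$ but not $A'$; and
\item[\rm(ii)] no vertex of $N[W]\setminus N[v]$ is adjacent to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_0\ldots p_m$ be $b$-avoiding, with $p_0\in A'$ and $p_m=b'\in B'$. The
vertex $p_{m-1}$ is not adjacent to $b$. It is not adjacent to $a$ either,
since otherwise $ap_{m-1}b'va$ is a $4$-hole. Let $W$ be the component of
$G-N[\{a,b\}]$ containing $p_{m-1}$. A path through $W$ from $A'$ to $b'$
would be odd by \eqref{eq:odd}, and would form an even hole with $a$ and $b$.
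This proves (i).

For (ii), suppose that $z\in N(W)\setminus N[v]$ is adjacent to $b$. Assume
first that $z$ is adjacent to $a$. Then $z$ is not adjacent to $b'$, as there
is no $4$-hole. A path from $z$ to $b'$ through $W$ forms a hole with $b$, so
it is odd. Adding $a$ to it gives an even outer path, contrary to
\eqref{eq:odd}. Hence $z$ is not adjacent to $a$.

Let $i$ be least with $p_i\in N[W]$. By (i), $i>0$, and so $p_i\notin W$ and
$i\le m-2$. Since $p_i$ is not adjacent to $b$, it is adjacent to $a$. Let $R$
be a path from $p_i$ to $b'$ through $W$. We obtain an outer path by extending
$R$ either by the edge $ap_i$ or by $p_0\ldots p_i$. By \eqref{eq:odd}, $i$ is
odd.

The vertices $p_i$ and $z$ are nonadjacent, since otherwise $ap_izba$ is a
$4$-hole. Let $R'$ be a path from $p_i$ to $z$ through $W$. It forms a hole
with $a$ and $b$, so it is even. If $z$ has no neighbor among
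$p_0,\ldots,p_{i-1}$, then $p_0\ldots p_i$, $R'$, and the edge $zb$ form an
even outer path, which is impossible.

So let $j<i$ be least such that $p_j$ is adjacent to $z$. If $j=i-1$, then
$p_j$ and $R'$ form an even hole. Thus $j\le i-2$. Let $e\le j$ be largest
such that $p_e$ is adjacent to $a$. The path $ap_e\ldots p_jz$ forms a hole
with $b$, so it is odd. The path from $a$ to $z$ consisting of $ap_i$ and $R'$
is odd as well. The interiors of these two paths are disjoint and
anticomplete, by the choice of $i$ and because $j\le i-2$. Hence they form an
even hole. This contradiction proves (ii).
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

The proof of Theorem~\ref{thm:main} takes a smallest component $X$ and rules
out cutsets contained in the neighborhood of a vertex or an edge. This use of
cliques of size at most two comes from Addario-Berry, Chudnovsky, Havet, Reed,
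and Seymour~\cite{ABCHRS}, but we use none of their results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the first assertion is false. Choose a counterexample $(G,K,X)$
with $|X|$ minimum and, subject to this, with $|V(G)|$ minimum. Put $S=N(X)$.
Deleting the vertices outside $X\cup S\cup K$ changes the neighborhood of no
vertex of $X$. Hence $V(G)=X\cup S\cup K$, every vertex of $S$ has a neighbor
in $K$, and $K$ is anticomplete to $X$. By the minimality of $|X|$,
\begin{equation}\label{eq:min}
\text{if $L$ is a clique with $|L|\le2$, then no component of $G-N[L]$ is a
proper subset of $X$.}
\end{equation}
If $K=\emptyset$, then $X=V(G)$, and \eqref{eq:min} shows that $G$ is
complete. A complete graph is not a counterexample, so $K\ne\emptyset$.

By Lemma~\ref{lem:CS}, $X$ contains a bisimplicial vertex. Among these, choose
$v$ of minimum degree, and write $N(v)$ as the union of disjoint cliques $A$
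and $B$. By assumption, $v$ lies in at least three maximal cliques and on the
hole of no wheel-cap. Choose $a$ and $b$ as in Lemma~\ref{lem:P4}, and adopt
the notation of Section~\ref{sec:paths}.

\begin{claim}\label{cl:connected}
The graph $C=G-N[v]$ is connected and contains $K$. Every vertex of
$\{a,b\}\cup A'\cup B'$ has a neighbor in $C$.
\end{claim}

\begin{subproof}{cl:connected}
One component of $C$ contains $K$ and $S\setminus N[v]$. Any other would be a
proper subset of $X$, contrary to \eqref{eq:min}.

Let $u\in\{a,b\}\cup A'\cup B'$, and suppose that $N[u]\subseteq N[v]$. Then
$u$ is bisimplicial. It has no neighbor in $K$, so $u\in X$. Since $u$ has a
non-neighbor in $N(v)$, its degree is smaller than that of $v$, a
contradiction.
\end{subproof}

\begin{claim}\label{cl:one}
For each $u\in N(v)$, all vertices of $(X\cup K)\setminus N[u]$ lie in the
same component of $G-N[u]$.
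\end{claim}

\begin{subproof}{cl:one}
If $u\in X$, then \eqref{eq:min} shows that $G-N[u]$ is connected, as in
Claim~\ref{cl:connected}. So let $u\in S$. We may assume that
$X\setminus N[u]$ is nonempty.

Let $Y$ be a component of $X\setminus N[u]$, and let $k\in K\cap N(u)$. Since
$v\notin Y$, \eqref{eq:min} shows that $Y$ is not a component of
$G-N[\{u,k\}]$. So $Y$ has a neighbor in $S\setminus N[\{u,k\}]$, and this
neighbor is adjacent to a second vertex of $K$. If that second vertex is not
adjacent to $u$, then every such $Y$ lies in the component of $G-N[u]$
containing it, and we are done. We may therefore assume that
$K=\{k_1,k_2\}\subseteq N(u)$. Then each $Y$ has neighbors
$s_1(Y),s_2(Y)\in S\setminus N[u]$ such that $k_i$ is the only neighbor of
$s_i(Y)$ in $K$.

Suppose that two components $Y,Y'$ of $X\setminus N[u]$ lie in different
components of $G-N[u]$. As $X$ is connected, it contains a path $Z$ from some
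$x\in N(Y)$ to some $x'\in N(Y')$, possibly with $x=x'$. Choose $Y$, $Y'$, and
$Z$ so that $Z$ is as short as possible. Then $V(Z)\subseteq N(u)$. Indeed, a
vertex of $Z$ outside $N(u)$ lies in a component of $X\setminus N[u]$, and
that component could replace $Y$ or $Y'$ to give a shorter path. Also, $Z$ is
induced, only $x$ among its vertices has a neighbor in $Y$, and only $x'$ has
a neighbor in $Y'$. Finally, no vertex $z$ of $Z$ is adjacent to a vertex
$s\in\{s_i(Y),s_i(Y')\}$, since otherwise $zsk_iuz$ is a $4$-hole.

Let $R$ be a path from $x$ to $k_1$ through $Y\cup\{s_1(Y)\}$. For $i=1,2$,
let $R_i'$ be a path from $x'$ to $k_i$ through $Y'\cup\{s_i(Y')\}$. Each of
these three paths forms a hole with $u$, so each is odd. The interior of $R$
is anticomplete to the interiors of $R_1'$ and $R_2'$, because they lie in
different components of $G-N[u]$. Hence $Z\cup R\cup R_1'$ is a hole, and so
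is $Z\cup R\cup R_2'$ together with the edge $k_1k_2$. The lengths of these
two holes have different parities, a contradiction.
\end{subproof}

\begin{claim}\label{cl:avoid}
There is a $b$-avoiding path, and there is an $a$-avoiding path.
\end{claim}

\begin{subproof}{cl:avoid}
By symmetry, it is enough to find a $b$-avoiding path. Fix $a'\in A'$ and
$b'\in B'$. By Claim~\ref{cl:connected}, there is an outer path from $a$ to
$b'$. Let $Q$ be a shortest one, and let $H$ be the hole formed by $Q$
and $v$.

Suppose that $b$ is complete to $Q$, and hence to $H$. Since $a'$ and $b$ are
nonadjacent, the neighbors of $a'$ on $H$ form a clique. They are therefore
exactly $a$ and $v$. So $H$, $b$, and $a'$ form a wheel-cap whose hole
contains $v$, a contradiction. Thus $Q$ has a sector $xf_1\ldots f_tz$, where
$t\ge2$.

The vertex $a'$ belongs to $X$ or has a neighbor $k\in K$. In the second case,
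$k$ is not adjacent to $b$, since otherwise $a'kbva'$ is a $4$-hole. Hence, by
Claim~\ref{cl:one}, the component $D$ of $G-N[b]$ containing $a'$ includes
$(X\cup K)\setminus N[b]$. By Lemma~\ref{lem:sector}, it suffices to show that
$D$ meets $Q$.

Suppose that it does not. Then every $f_i$ lies in $S$, and all its neighbors
in $K$ are adjacent to $b$. A neighbor of $f_1$ in $K$ is a common neighbor of
$f_1$ and $b$, so it is equal or adjacent to $x$. Likewise, a neighbor of
$f_t$ in $K$ is equal or adjacent to $z$. So $x$ and $z$ are joined by a walk
of length at most three with interior in $K\subseteq C$. The minimality of $Q$
gives $t=2$. The adjacent vertices $f_1$ and $f_2$ have a common neighbor in
$K$, since otherwise they would form a $4$-hole with $K$. This common neighbor
gives a walk of length at most two from $x$ to $z$, again contradicting the
minimality of $Q$.
\end{subproof}

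Apply Lemma~\ref{lem:end} and its symmetric form to the paths given by
Claim~\ref{cl:avoid}. We obtain components $W_1$ and $W_2$ of $G-N[\{a,b\}]$
such that $b$ has no neighbor in $N[W_1]\setminus N[v]$ and $a$ has no
neighbor in $N[W_2]\setminus N[v]$. They are distinct, because $N(W_2)$ meets
$A'$ and $N(W_1)$ does not.

Neither component contains $v$, so by \eqref{eq:min} each of them meets
$S\cup K$. We may therefore choose $k_i\in K\cap N[W_i]$ for $i=1,2$. Since
$K\cap N[v]=\emptyset$, the vertex $k_1$ is not adjacent to $b$, and $k_2$ is
not adjacent to $a$.

Suppose that $k_1$ is not adjacent to $a$. Then $k_1\in W_1$, so
$k_2\in N[W_1]$, and hence $k_2$ is not adjacent to $b$. It follows that
$k_2\in W_1\cap W_2$, which is impossible. So $k_1$ is adjacent to $a$, and by
symmetry $k_2$ is adjacent to $b$. Then $k_1\ne k_2$, and $ak_1k_2ba$ is a
$4$-hole. This contradiction proves the first assertion.

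For the second assertion, start with a clique $D=\{d_1,d_2,d_3,d_4\}$ and a
vertex $k$. For $1\le i\le 4$, add a vertex $a_i$ adjacent to $k$ and $d_i$.
Then add a vertex $b_1$ adjacent to $k,a_1,a_2,d_1,d_2$, and a vertex $b_2$
adjacent to $k,a_3,a_4,d_3,d_4$. Call the resulting graph $F$, and note that
$F-N[k]=D$.

In $F-k$, the vertices $a_i$ are simplicial, and after their deletion so are
$b_1$ and $b_2$. Hence every hole of $F$ contains $k$, two neighbors of $k$,
and one or two vertices of the clique $D$. The neighbors of each $d_i$ in
$N(k)$ form a clique, so every hole has length five. Thus $F$ is
even-hole-free. However, $d_1$ lies in the three maximal cliques $D$,
$\{d_1,d_2,b_1\}$, and $\{d_1,a_1,b_1\}$. By symmetry, every vertex of $D$
lies in three maximal cliques. This completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

Taking $K=\emptyset$ in Theorem~\ref{thm:main} shows that every
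$\{\text{wheel-cap},\text{even hole}\}$-free graph has a vertex in at most two
maximal cliques. The next proof extends Ho\`ang's argument for simplicial
vertices~\cite[Lemma~2.2]{Hoang26} to such a vertex.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
We use induction on $|V(G)|$, the case of one vertex being clear. Let $v$ be a
vertex in at most two maximal cliques, say $M_1$ and $M_2$, where possibly
$M_1=M_2$. Then $N[v]=M_1\cup M_2$. Let $T'$ be the set obtained by applying
the induction hypothesis to $G-v$. A maximal clique of $G$ that does not
contain $v$ is maximal in $G-v$, and so it meets $T'$.

If $T'$ meets both $M_1$ and $M_2$, take $T=T'$. Otherwise, assume that
$T'\cap M_1=\emptyset$, and take $T=T'\cup\{v\}$. Then $T$ meets every maximal
clique of $G$. The neighbors of $v$ in $T$ lie in the clique $M_2$, so no hole
of $G[T]$ contains $v$. Hence $G[T]$ is chordal.

In both cases $G[T]$ is perfect and $\omega(G-T)<\omega(G)$. The same argument
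applies to every induced subgraph of $G$, so $G$ is perfectly divisible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $v$, $M_1$, and $M_2$ be as in the preceding proof. The graph $G$ has at
most two more maximal cliques than $G-v$. By induction, it has at most $2n-1$.

An edge between $M_1\setminus M_2$ and $M_2\setminus M_1$ would lie, together
with $v$, in a third maximal clique. So these two cliques are anticomplete,
and one of them, say $M_2\setminus M_1$, has size at most $\beta(G)$.
Consequently,
\[
|N(v)|=|M_1|-1+|M_2\setminus M_1|\le\omega(G)+\beta(G)-1.
\]
Neither $\omega$ nor $\beta$ increases on passing to an induced subgraph.
Hence every induced subgraph of $G$ has a vertex of degree less than
$\omega(G)+\beta(G)$, and greedy coloring gives
$\chi(G)\le\omega(G)+\beta(G)$.
\end{proof}

\end{document}
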